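\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,url}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem*{introtheorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LU}{(\mathrm{LU}_k)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Discrete valuations and local-global principles]{Discrete valuations and local-global principles over semi-global fields: the wild case}
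\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is an open problem whether the discrete valuations of a semi-global field define the same obstruction to local-global principles as all of its valuations. In residue characteristic $p>0$, we derive a positive answer from weak local uniformization of varieties over the residue field. The result covers all reductive groups, and in mixed characteristic all linear algebraic groups, with no condition on $p$ or on ramification. The same hypothesis yields the local-global principle with respect to discrete valuations for all twisted flag varieties. The main step is unconditional. It is an Ax--Kochen--Ershov theorem for torsors and flag varieties over spherically complete fields whose residue field may be imperfect.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a complete discrete valuation ring with fraction field $K$, uniformizer $t$ and residue field $k$. Let $F$ be a \emph{semi-global field}, i.e., a one-variable function field over $K$. Patching proves local-global principles over $F$ with respect to fields attached to the points of the closed fiber $X$ of a regular model $\mathcal X$. For torsors under a linear algebraic group $G$, the obstruction to such a principle is denoted by $\Sha_X(F,G)$. The analogy with number fields suggests instead using completions, at the set $\Omega_F$ of all non-trivial $T$-valuations, at the set $\Omega^1_F$ of those of rank one, or at the set $\Omega_F^{\mathrm{dvr}}$ of discrete ones. Harbater, Hartmann, Karemaker and Pop \cite{HHKP} showed that the corresponding obstructions satisfy
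\[
\varinjlim_{\mathcal X}\Sha_X(F,G)=\Sha_{\Omega_F}(F,G)=\Sha_{\Omega^1_F}(F,G)\subseteq\Sha_{\mathrm{dvr}}(F,G),
\]
and they asked whether the last inclusion is an equality. This is what separates patching from the conjectures of Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS}, which are formulated for discrete valuations.

Earlier comparisons rest on hypotheses such as good reduction or tameness; see \cite{CTPS}, \cite[Section~8]{HHK} and \cite{GP2}. For twisted flag varieties, Gille and Parimala \cite{GP} proved the local-global principle with respect to $\Omega^1_F$ in general. They proved it with respect to discrete valuations when $\operatorname{char}k$ does not divide the order of the automorphism group of the root system. Their local analysis uses loop torsors, which are tame by definition.

Here we treat the wild case. From now on, $k$ is any field of characteristic $p>0$. We use the following weak form of local uniformization.
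\begin{quote}
$\LU$ \ Every $k$-homomorphism from a finitely generated $k$-algebra to a valuation ring factors through a regular finitely generated $k$-algebra.
\end{quote}
We prove the following (see Theorem~\ref{main} and Corollaries~\ref{flags} and~\ref{sha}).

\begin{introtheorem*}
Let $F$ be a semi-global field with residue field $k$, and assume $\LU$.
\begin{enumerate}
\item Let $G$ be a linear algebraic group over $F$. If $\operatorname{char}F=p$, assume that $G^0$ is reductive. Then
\[
\Sha_{\mathrm{dvr}}(F,G)=\Sha_{\Omega_F}(F,G)=\varinjlim_{\mathcal X}\Sha_X(F,G).
\]
\item A twisted flag variety over $F$ that has an $F_v$-point for every discrete valuation $v$ has an $F$-point.
\end{enumerate}
\end{introtheorem*}

This falls short of a complete answer in two respects: it omits non-reductive groups in equal characteristic, and it depends on $\LU$. That hypothesis concerns only varieties over $k$, even when $F$ has characteristic zero. If $k$ is finitely generated over a perfect field, as it is for $p$-adic function fields, then $\LU$ follows from resolution of singularities over perfect fields. Proofs of resolution in characteristic $p$ have recently been announced; see \cite{Tian}, and the Lean project mentioned in \cite{Report}. We have not checked them, and so we keep $\LU$ as an explicit hypothesis. It is used only in Proposition~\ref{approx}.

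Resolution does not by itself compare the completions of $F$. The models of $F$ have dimension two and are already known to admit resolutions. The difficulty is that a non-discrete completion $F_v$ can have defect, and that N\'eron's smoothening process is not available over it. Most of the paper is devoted to the following unconditional substitute (see Theorem~\ref{AKE}).

\begin{introtheorem*}
Let $W$ be a spherically complete field with $|W^\times|=\mathbb R_{>0}$, whose residue field $\kappa$ is large of characteristic $p$. Let $N/W$ be an extension of real-valued fields. Suppose that the residue field of $N$ has a $\kappa$-place into a field in which $\kappa$ is existentially closed. Then a torsor under a reductive $W$-group, or a twisted flag variety over $W$, has a $W$-point as soon as it has an $N$-point.
\end{introtheorem*}

The proof has two main ingredients. Additive equations are smoothened by finding a fixed point of an operator on lattices. The equations of a group are then made additive, by multiplying a given point by generic points and their inverses. To apply the theorem, we take for $W$ an ultrapower of $F_v$ and for $N$ an ultraproduct of discretely valued fields.

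Several of our tools have precedents. Resolution and local uniformization were applied to existential questions over Laurent series fields in \cite{DS} and \cite{ADF}. Coarsenings of ultrapowers are used to remove defect in \cite{JK}. The generic points of Section~\ref{sec:bounded} are modeled on those of \cite{HR}, and they replace the group smoothening of \cite{BLR}. Proposition~\ref{wound} is a version for general valuation rings of a theorem of Gabber on $\kappa[[t]]$; see \cite{FG}, and \cite{BCS} for related results.

\section{Spherically complete fields and their extensions}

In this section we introduce the field extensions to which our results apply. A \emph{valued field} $N$ carries a real non-archimedean absolute value; we write $\cO_N$ and $\kappa_N$ for its valuation ring and residue field. A \emph{valuation ring} may have any rank. A field is \emph{large} if every smooth connected variety over it with a rational point has a dense set of them. A field with a non-trivial henselian valuation is large \cite{Pop}.

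We call a field extension $\kappa'/\kappa$ \emph{special} if $\kappa'$ has a valuation ring $\cO\supseteq\kappa$ in whose residue field $\kappa$ is existentially closed. That residue field is then a regular extension of $\kappa$.

\begin{lemma}\label{special}
Let $\cO\supseteq\kappa$ be a valuation ring with fraction field $\kappa'$, whose residue field $\kappa''$ is regular over $\kappa$. Let $\kappa_1/\kappa$ be a field extension.
\begin{enumerate}
\item If $\kappa_1/\kappa$ is algebraic, then $\cO\otimes_\kappa\kappa_1$ is a valuation ring. In particular $\kappa'/\kappa$ is regular.
\item In general, $\Frac(\kappa'\otimes\kappa_1)$ has a valuation ring $\cO_1\supseteq\kappa_1$ with $\cO_1\cap\kappa'=\cO$ and with residue field $\Frac(\kappa''\otimes\kappa_1)$.
\item If $\kappa'$ is special by virtue of $\cO$, and $\kappa_1$ is special, then $\Frac(\kappa'\otimes\kappa_1)$ is special by virtue of a valuation ring contained in $\cO_1$.
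\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\cO\otimes\kappa_1$ is free over $\cO$. So each of its non-zero elements is an element of $\cO$ times an element with non-zero image in the domain $\kappa''\otimes\kappa_1$. Inverting the elements of the second kind gives $\cO_1$. In case (1) they are already units. For (3), apply (2) again to the residue field of $\cO_1$, now using the valuation ring of $\kappa_1$. The resulting residue field is a free compositum of two fields in which $\kappa$ is existentially closed, and it inherits this property.
\end{proof}

In Sections 1--4, \emph{$W$ is a spherically complete valued field with $|W^\times|=\mathbb R_{>0}$}. Its valuation ring is $V$, its maximal ideal is $\m$, and its residue field $\kappa$ has characteristic $p$. We use the following standard facts; cf.\ \cite{BGR}. The field $W$ is defectless. A decreasing sequence of cosets of submodules of $V^n$ has non-empty intersection. Every finite-dimensional normed $W$-space has an orthonormal basis, so its closed unit ball is a \emph{lattice}, i.e., a free $V$-submodule of full rank. Products of orthonormal families are orthonormal for the tensor product seminorm. Hence reduction of seminormed spaces (the closed unit ball modulo the open one) commutes with tensor products.

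We call a valued extension $N/W$ \emph{regular} or \emph{special} if $\kappa_N/\kappa$ is so. Let $N$ be regular, and let $N'/W$ be any valued extension. Then the tensor product norm on $N\otimes_WN'$ is multiplicative, since $\kappa_N\otimes_\kappa\kappa_{N'}$ is a domain. We write $N*N'$ for the fraction field. Its residue field is $\Frac(\kappa_N\otimes\kappa_{N'})$. In particular $N/W$ is also regular as a field extension. If $N$ and $N'$ are both regular, or both special, then so is $N*N'$.

Let $Z$ be an affine $W$-variety. For points $z,z'$ of $Z$ with values in valued extensions, write
\[
z\le z'\quad\text{if}\quad |f(z)|\le|f(z')|\ \text{ for all } f\in W[Z].
\]
The \emph{reduction of $Z$ at $z$} is the spectrum of the reduction of $W[Z]$ for the seminorm $|f(z)|$. Its function field is the residue field of $W(z)$. We call $z$ an \emph{Abhyankar point} if this residue field is finitely generated over $\kappa$, of the same transcendence degree as $W(z)/W$. Images of Abhyankar points under morphisms are Abhyankar.

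Two points $z\in Z(N)$ and $z'\in Z'(N')$ are \emph{taken independently} if they are viewed over $N*N'$. The pair $(z,z')$ then defines the tensor product seminorm. Thus $(w,w')\le(z,z')$ for \emph{every} point $(w,w')$ of $Z\times Z'$ with $w\le z$ and $w'\le z'$. An independent pair of Abhyankar points is Abhyankar.

If $B$ is a smooth $V$-algebra and $B/\m B$ is a domain, then $B_{\m B}$ is a valuation ring. It defines an Abhyankar point of $\Spec B_W$, the \emph{Gauss point}. Its unit ball in $B_W$ is $B$, because elements outside $\m B$ are non-zero-divisors modulo each element of $V$. So the Gauss point is $\ge$ every $\cO_N$-point of $B$.

\begin{lemma}\label{lift}
Let $z$ be an Abhyankar point of $Z$ over a regular extension, and suppose that the reduction $\Sigma$ of $Z$ at $z$ is of finite type. Then $\Sigma$ has a dense open subset $\Sigma'$ with the following property. Let $R$ be a henselian valuation ring dominating $V$, and let $\sigma$ be a point of $\Sigma'$ over its residue field. Then there is $z'\in Z(\Frac R)$ such that, whenever $|f(z)|\le1$, the element $f(z')$ lies in $R$ and reduces to $\bar f(\sigma)$.
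\end{lemma}

\begin{proof}
Lift a separating transcendence basis of $\kappa(\Sigma)/\kappa$ to a tuple $x$ in $W(z)$. By the stability theorem \cite{Kuh}, $W(x)$ is defectless. So the henselization of $W(z)$ is unramified over that of $W(x)$, and its valuation ring is a direct limit of \'etale $V[x]$-algebras $B$. Far enough in the system, and after localizing, $B/\m B$ is a domain with fraction field $\kappa(\Sigma)$, and $z$ comes from a map $W[Z]\to B_W$. This map sends the unit ball into $B$ and induces a birational morphism $\Spec B/\m B\to\Sigma$. Now apply Hensel's lemma to $B$.
\end{proof}

Finally we fix notation for ultraproducts. Let $L^*$ be an ultraproduct of henselian valued fields $L_i$. It has three henselian valuation rings
\[
\cO^*\subseteq\cO^\natural\subseteq\cO^\sharp .
\]
Here $\cO^*$ is the ultraproduct of the $\cO_{L_i}$, and the other two are defined by $\lim|a_i|\le1$ and $\lim|a_i|<\infty$. The residue field $L^\natural$ of $\cO^\sharp$ is a valued field, with absolute value $\lim|a_i|$. The residue field of $L^\natural$ is that of $\cO^\natural$. In it, the image of $\cO^*$ is a henselian valuation ring, whose residue field is the ultraproduct of the $\kappa_{L_i}$.

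\section{Bounded subgroups and their reductions}\label{sec:bounded}

Let $G\subseteq\GL_n$ be a smooth connected $W$-group. In this section we attach to it a group scheme $\Gamma$ over $\kappa$, which plays the role of the special fiber of a smooth model. The main point is that $\Gamma$ is of finite type and has the same dimension as $G$.

Let $\cS$ be the set of points $h\in G(N)\cap\GL_n(\cO_N)$ with $N/W$ regular and $1\le h$. We identify two points if they define the same seminorm. If $h,h'\in\cS$ are taken independently, then $hh'\ge h$ and $hh'\ge h'$. So $\cS$ is directed. Take the ultraproduct of its elements along an ultrafilter containing all the sets $\{h':h'\ge h\}$. By Lemma~\ref{special}(1), the result is again in $\cS$. Hence $\cS$ has a largest element $g$, which we call the \emph{generic integral point}. It lies over the generic point of $G$, since $\cS$ contains the Gauss point of a small polydisc around $1$.

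By maximality, $g^{-1}\le g$, and the product of two independent copies of $g$ is $\le g$. So the Hopf operations on $W[G]$ do not increase norms. Therefore the reduction $\Gamma$ of $G$ at $g$ is a geometrically integral affine group scheme over $\kappa$, with a homomorphism
\[
\pi:\Gamma\to\GL_{n,\kappa}.
\]
Moreover, for any valued extension $N'$, the points $h\in G(N')$ with $h\le g$ form a group. This group acts on $W[G]\otimes N'$ by isometric translations.

The formation of $g$ commutes with two kinds of extension $W'/W$, where $W'$ is again spherically complete. In both cases it suffices to see that the generic integral point over $W'$ restricts to an element of $\cS$. If $W'/W$ is regular, this is clear. If $W'/W$ is finite, unramified and Galois, the unit ball of $W'[G]$ is Galois stable. It therefore descends to $V$, and the reduction of the descended ring is geometrically integral.

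We begin with additive equations. For a vector $x$, let $x^{(p)}$ be the vector of $p$-th powers of its entries. Recall that separability of $\kappa_N/\kappa$ means that $\kappa$ and $\kappa_N^p$ are linearly disjoint over $\kappa^p$.

\begin{lemma}\label{additive}
Let $\varpi\in V$ with $|p|<|\varpi|<1$. Let $\alpha,\beta:V^m\to M=(V/\varpi)^l$ be maps such that $\alpha(x)$ is linear in $x$ and $\beta(x)$ is linear in $x^{(p)}$. Let $N/W$ be regular, and let $x\in\cO_N^m$ satisfy $\alpha(x)=\beta(x)$. Then there are a smooth $V$-scheme $\cD$ and a morphism $\xi:\cD\to\mathbb A^m$ with $\alpha(\xi)=\beta(\xi)$, such that $x\in\xi(\cD(\cO_N))$.
\end{lemma}

\begin{proof}
For a lattice $S\subseteq V^m$, put
\[
S^+=\{y\in V^m:\beta(y)\in\alpha(S)\}\supseteq\varpi V^m.
\]
We claim that $S^+$ is a lattice, and that
\begin{equation}\label{bc}
S^+\otimes\cO_N=\{y\in\cO_N^m:\beta(y)\in\alpha(S\otimes\cO_N)\}.
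\end{equation}
Write $M/\alpha(S)=\bigoplus_j V/a_j$ with $|a_j|\ge|\varpi|$. Lift the corresponding components of $\beta$ to forms $\beta_j(y)=\sum_ib_{ij}y_i^p$ over $V$. Put $\Theta(y)=(y^{(p)},(\beta_j(y)/a_j)_j)$, and let $\|y\|^p$ be the largest absolute value of an entry of $\Theta(y)$. Since $|p/a_j|<1$, this defines a norm on $W^m$. Its unit ball is $S^+$, which is thus a lattice.

Let $(e_i)$ be an orthonormal basis. For $c_i\in\cO_N$, the vectors $\Theta(\sum c_ie_i)$ and $\sum c_i^p\Theta(e_i)$ have the same reduction. Taking $c_i\in V$ shows that the reductions of the $\Theta(e_i)$ are linearly independent over $\kappa^p$. They are then independent over $\kappa_N^p$. So $(e_i)$ remains orthonormal over $N$, which proves \eqref{bc}.

Now let $S_0=V^m$ and $S_{i+1}=S_i^+$. These lattices decrease and contain $\varpi V^m$. Their intersection $S$ is the unit ball of the supremum of their norms, so it is a lattice. Clearly $S^+\subseteq S$. Conversely, if $y\in S$, the sets $\{y'\in S_i:\alpha(y')=\beta(y)\}$ form a decreasing sequence of cosets. They have a common element, so $y\in S^+$. Thus $S^+=S$.

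Next, $x\in S\otimes\cO_N$. Otherwise the norm of $x$ with respect to $S$ is $|c|^p$, for some $c\in W$ with $|c|>1$. Then $\beta(x/c)=\alpha(x/c^p)$ lies in $\alpha(S\otimes\cO_N)$. By \eqref{bc} we get $x/c\in S\otimes\cO_N$, which is absurd.

Use coordinates $y$ with respect to a basis of $S$. Since $S=S^+$, there is a matrix $C$ over $V$ with $\beta(y)=\alpha(Cy^{(p)})$ identically. The kernel of $\alpha|_S$ is a lattice; let the columns of $D$ be a basis of it. The equations
\[
y-Cy^{(p)}=Dw
\]
define a scheme that is \'etale over the affine space of the $w$ near its special fiber. Let $\cD$ be its \'etale locus and let $\xi=y$. Since $\cO_N$ is flat over $V$, the point $x$ lifts to $\cD$.
\end{proof}

The next lemma is the key step. It converts the equations of a group into additive ones.

\begin{lemma}\label{unip}
Suppose that $G$ is reductive or unipotent, and that the image of $\pi$ is unipotent. Then $g$ is an Abhyankar point.
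\end{lemma}

\begin{proof}
Say $g\in G(N)$. After a change of basis of $V^n$, the reduction of the matrix $g$ is upper unitriangular. Choose $\varpi$ with $|p|<|\varpi|<1$ such that $g$ is upper unitriangular modulo $\varpi^n$. Let $\cJ$ be the smooth $V$-group of matrices with this property. Its coordinates are the entries of $h-1$, those on or below the diagonal being divided by $\varpi^n$. Conjugation by $\mathrm{diag}(\varpi^{-1},\dots,\varpi^{-n})$ defines a homomorphism $\cJ\to\GL_{n,V}$ that is trivial modulo $\varpi$.

The group $G$ is the scheme-theoretic stabilizer of a vector $\mu$ in a representation of $\GL_{n,W}$. This follows from \cite{Ric} in the reductive case, and from Chevalley's theorem in the unipotent case. By the previous paragraph, the representation has a lattice $V^d\ni\mu$ on which $\cJ$ acts, trivially modulo $\varpi$.

\smallskip
\emph{Claim. For each $r\ge1$, after replacing $N$ by a larger regular extension of $W$, there are a smooth $V$-scheme $\Delta$, a morphism $f:\Delta\to\cJ$ and a point $y\in\Delta(\cO_N)$, such that $f(y)=g$ and $f\mu\equiv\mu\bmod\varpi^r$.}
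\smallskip

For $r=1$ take $\Delta=\cJ$. Assume the claim for $r$. We may shrink $\Delta=\Spec B$ around $y$ so that it has \'etale coordinates $x_1,\dots,x_e$ and integral special fiber. The special fiber is then geometrically integral, since it is smooth and has a $\kappa_N$-point.

Over any flat $V$-algebra, the points $h$ of $\cJ$ with $h\mu\equiv\mu\bmod\varpi^r$ form a group. Since $\cJ$ acts trivially modulo $\varpi$, the map
\[
\chi(h)=\varpi^{-r}(h\mu-\mu)\bmod\varpi
\]
is an additive homomorphism on this group. It satisfies $\chi(g)=0$.

We first decompose the function $\chi(f)$. Put $\bar V=V/\varpi$, $\bar B=B/\varpi$ and $\bar B'=\bar V[\bar B^p]$. Then $\bar B$ is free over $\bar B'$ on the monomials $x^I$ with exponents less than $p$. Let $q:\bar B\to\bar B'$ take the coefficient of $1$, and let $\bar B^+$ be its kernel.

Choose algebra generators $u_1,\dots,u_s$ of $\bar B$. The finitely many elements $q(u^J)$, where $J$ has entries less than $p$, are polynomials in the $u_i^p$ of degree at most some $D_0$. Let $\psi$ be the vector of all monomials in the $u_i$ of degree at most $D$. We have $q(u^{pJ'+J})=(u^{J'})^pq(u^J)$. So if $D\ge D/p+D_0$, then $q(\psi)$ is a linear function of $\psi^{(p)}$. (This degree estimate is borrowed from \cite{And}.)

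The $\bar V$-module $\bar B$ is free, since it descends to a flat module over an artinian local subring. So its direct summand $\bar B^+$ is free. Let $\varphi=(\varphi_1,\dots,\varphi_m)$ be a finite part of a basis of $\bar B^+$ whose span contains the entries of $\psi-q(\psi)$. For large $D$ we obtain matrices $C_1,C_2,C_3$ over $\bar V$ with
\begin{equation}\label{system}
\psi=C_1\varphi+C_2\psi^{(p)},\qquad \chi(f)=C_3\psi .
\end{equation}
On the special fiber, the kernel of the differential is $\bar B'\otimes\kappa$. Hence $d\varphi_1,\dots,d\varphi_m$ are linearly independent over $\kappa$ there, and they remain so after any extension of the constant field. Lift $\varphi$ and $\psi$ to $B$.

On $\Delta^{2m+1}$, with coordinates $(y_0,y_1,y_1',\dots,y_m,y_m')$, put
\begin{gather*}
f'=f(y_0)\prod_jf(y_j)f(y'_j)^{-1},\\
\Phi=\varphi(y_0)+\sum_j\bigl(\varphi(y_j)-\varphi(y_j')\bigr),\qquad
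\Psi=\psi(y_0)+\sum_j\bigl(\psi(y_j)-\psi(y_j')\bigr).
\end{gather*}
By additivity, $(f',\Phi,\Psi)$ satisfies \eqref{system} modulo $\varpi$. Let $\mathbf y$ be the point at which $y_0=y$, and at which $y_j=y_j'$ are independent copies of the Gauss point of $\Delta$. Enlarge $N$ accordingly. Then $f'(\mathbf y)=g$.

The morphism $\Phi$ to $\mathbb A^m$ is smooth at $\mathbf y$. Indeed, suppose that the images of $d\varphi$ at the reductions of $y_1,\dots,y_{j-1}$ do not span. They are then killed by a non-zero linear form $(c_i)$, defined over the residue field generated by these points. The form $\sum c_i\,d\varphi_i$ does not vanish at the independent generic point given by $y_j$. So the span grows with $j$ until it is everything.

Apply Lemma~\ref{additive} to the system $\psi=C_1\varphi+C_2\psi^{(p)}$, $C_3\psi=0$, and to its solution $(\Phi,\Psi)(\mathbf y)$. We get a smooth scheme $\cD$ with functions $(\varphi_\cD,\psi_\cD)$. The subscheme $\Delta'\subseteq\Delta^{2m+1}\times\cD$ defined by $\Phi=\varphi_\cD$ has an $\cO_N$-point over $\mathbf y$. At this point $\Delta'$ is smooth and $\epsilon=\Psi-\psi_\cD$ vanishes. On $\Delta'$ we have $\epsilon\equiv C_2\epsilon^{(p)}\bmod\varpi$. By Nakayama's lemma, $\epsilon\equiv0\bmod\varpi$ near our point. There $\chi(f')=C_3\psi_\cD=0$, which proves the claim for $r+1$.

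\smallskip
It remains to pass from a congruence to an equality. The orbit $Y=\GL_n/G$ of $\mu$ is smooth, say of dimension $b$, and the orbit map is smooth. Choose a linear map $\ell:V^d\to V^b$ whose restriction to $Y$ is \'etale at $\mu$. Choose a linear map $J:V^b\to\operatorname{Lie}\cJ$ with $\ell(J(w)\mu)=aw$ for some non-zero $a\in V$. Take $c\in V$ with $0<|c|<|a|$, so small that $\mu$ is the only point of $Y\cap\ell^{-1}(\ell\mu)$ congruent to $\mu$ modulo $c$, over any valued extension.

Apply the claim with $|\varpi^r|\le|c|^2$. After division by $ac$, the equation
\[
\ell\bigl((1+cJ(w))f\mu\bigr)=\ell(\mu)
\]
takes the form $w+(c/a)(\cdots)=0$. Near the special fiber, it defines a scheme that is \'etale over $\Delta$ and contains $(y,0)$. Shrink it around this point so that it is affine with integral special fiber. Let $h$ be the value of $(1+cJ(w))f$ at its Gauss point. By the choice of $c$ we have $h\mu=\mu$, so $h$ is a point of $G$. Also $h\ge g\ge1$, so $h\in\cS$. By maximality $g=h$, and $h$ is Abhyankar.
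\end{proof}

\begin{theorem}\label{finite}
If $G$ is reductive or unipotent, then $g$ is an Abhyankar point, and $\Gamma$ is a smooth connected linear algebraic group of dimension $\dim G$.
\end{theorem}

\begin{proof}
The second assertion follows from the first. Indeed, $\kappa[\Gamma]$ is the union of its finitely generated Hopf subalgebras, and it is faithfully flat over each of them. So it equals any one of them that has the same fraction field.

We prove the first assertion by induction on $\dim G$. By Lemma~\ref{unip}, we may assume that the image of $\pi$ is not unipotent. Then $G$ is reductive, and the reduction of the matrix $g\in G(N)$ has an eigenvalue that is transcendental over $\kappa$. We may take $N$ henselian.

Some power $g_s^j$ of the semisimple part of $g$ is $N$-rational and generates a dense subgroup of a torus $S\subseteq G_N$. Send a character of $S$ to the residue class of its value at $g_s^j$, taken modulo roots of unity. This homomorphism is invariant under inertia, and its image is a non-zero free abelian group. Composing it with a non-zero map to $\mathbb Z$ gives a non-trivial cocharacter $\lambda$ of $S$, defined over a finite unramified extension of $N$. The weight of $\lambda$ on a generalized eigenspace of $g^j$ depends only on the residue class of the eigenvalue. By Hensel's lemma for the characteristic polynomial of $g^j$, the weight spaces of $\lambda$ split the standard lattice.

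We now make a finite unramified Galois extension of $W$, followed by a regular spherically complete one. These commute with the formation of $g$, and they do not affect whether it is Abhyankar. So we may assume that $\lambda$ is defined over $W$ and extends to $\Gm\to\GL_{n,V}$. Let $\cL$ be its centralizer in $\GL_{n,V}$.

Suppose that $\lambda$ is not central in $G$. The open cell $\mathcal U^-\times\cL\times\mathcal U^+\subseteq\GL_{n,V}$ defined by $\lambda$ is the non-vanishing locus of a function $\delta$ with $\delta(1)=1$. It meets $G$ in $U^-\times L\times U^+$, where $U^\pm$ are unipotent and $L$ is reductive, all smooth and connected of smaller dimension \cite[2.1.8]{CGP}. An integral point $h\ge1$ has $|\delta(h)|=1$. So $g=u^-lu^+$ with integral factors, each of which is $\ge1$. Hence $g$ is $\le$ the product of the generic integral points of $U^-$, $L$ and $U^+$, taken independently. This product lies in $\cS$, so it equals $g$. It is Abhyankar by induction.

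Suppose that $\lambda$ is central, and let $S_0\cong\Gm$ be its image. Embed the split reductive $V$-group $\cL/S_0$ as a closed subgroup of some $\GL_{n',V}$. The torsor $\cL\to\cL/S_0$ has a section through $1$ over a principal open neighborhood of the identity section. Over this neighborhood, $G$ is identified with $(G/S_0)\times\Gm$. As before, $g$ is the independent pair formed by the generic integral point of $G/S_0$ and the Gauss point of $\Gm$. So it is Abhyankar.
\end{proof}

\section{Points on torsors and flag varieties}

In this section \emph{we assume that $\kappa$ is large}. We first study anisotropic groups over $\kappa$, then over $W$, and finally deduce Theorem~\ref{AKE}. The first lemma adapts Prasad's proof \cite{Pra} of the theorem of Bruhat, Tits and Rousseau.

\begin{lemma}\label{trace}
Let $\cO$ be a henselian valuation ring whose residue field is regular over $\kappa$. Suppose either that $E_0=W$ and $\cO=\cO_N$ for a valued extension $N/W$, or that $E_0=\kappa\subseteq\cO$. Put $E=\Frac\cO$. Let $H$ be a smooth connected linear algebraic $E_0$-group with a semisimple representation $\rho$, and suppose that $H_E$ contains no $\Gm$. Then there is $c\in E_0^\times$, depending only on $H$ and $\rho$, such that $c\rho(h)$ has entries in $\cO$ for all $h\in H(E)$.
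\end{lemma}

\begin{proof}
A power of the semisimple part of $h$ is an $E$-point of an anisotropic torus. The valuation of a character at this point is Galois invariant, hence trivial. So the eigenvalues of $\rho(h)$ are integral over $\cO$.

As $E_0$ is large, $H(E_0)$ is dense. Its image spans a semisimple algebra $A=\prod A_j$, and $\rho(H(E))\subseteq A\otimes E$. Let $E_j$ be the center of the simple factor $A_j$. Choose finitely many $\gamma_i\in\rho(H(E_0))$ that span $A$. The reduced traces give an injective linear map
\[
A\to\bigoplus_{i,j}E_j,\qquad a\mapsto\bigl(\mathrm{Trd}_{A_j}(\gamma_ia)\bigr).
\]
Its values on $\rho(H(E))$ are sums of eigenvalues, so they are integral over $\cO$. By Section~1, the integral closure of $\cO$ in the field $E_j\otimes E$ is spanned by a fixed basis of $E_j$ (an orthonormal one, if $E_0=W$). Now apply a linear left inverse of the displayed map.
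\end{proof}

\begin{proposition}\label{wound}
Let $H$ be a smooth connected linear algebraic $\kappa$-group containing neither $\Ga$ nor $\Gm$. Let $\kappa'/\kappa$ be special, by virtue of $\cO$. Then:
\begin{enumerate}
\item $H_{\kappa'}$ contains neither $\Ga$ nor $\Gm$;
\item $H(\kappa')=H(\cO)$;
\item an $H$-torsor with a $\kappa'$-point has a $\kappa$-point.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2) we may enlarge $\cO$, keeping its residue field, so that it is henselian with divisible value group.

(1) A non-trivial homomorphism $\Ga\to H_{\kappa'}$ is given by a matrix of polynomials. After rescaling the variable, its coefficients lie in $\cO$ and its reduction is non-constant. By existential closedness there is then a non-trivial homomorphism over $\kappa$, a contradiction. A non-central $\Gm$ would give a $\Ga$, by \cite[2.1.8, 2.1.10]{CGP}. The maximal central torus of $H$ stays anisotropic because $\kappa'/\kappa$ is regular.

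(2) Let $\rho$ be the semisimplification of a faithful representation. By Lemma~\ref{trace}, $\rho(h)$ is integral for all $h\in H(\kappa')$. The kernel of $\rho$ is unipotent. Its largest smooth connected subgroup is wound, and this remains true over the separable closure \cite[B.3, C.4.1]{CGP}. We now replace $\kappa$ by its separable closure.

Consider all pairs $(R,h)$, where $R\supseteq\kappa$ is a valuation ring with residue field regular over $\kappa$, and $h\in H(\Frac R)$ has $\rho(h)\in\GL(R)$. Let $A$ be the ring of those $f\in\kappa[H]$ such that $f(h)\in R$ for all these pairs. It suffices to show that $A=\kappa[H]$. The ring $A$ is stable under inversion, and under left and right translation by the dense set $H(\kappa)$. So it is a Hopf subalgebra, and $A=\kappa[H/U]$ for some $U\subseteq\ker\rho$.

Let $\sum f_i\otimes a_i\in\kappa[H]\otimes\bar\kappa$ be integral over $A\otimes\bar\kappa$, where the $a_i$ are linearly independent over $\kappa$. Its value at $h$ lies in the valuation ring $R\otimes\bar\kappa$. Hence all $f_i(h)\in R$, and so $f_i\in A$. Thus $A\otimes\bar\kappa$ is integrally closed in $\bar\kappa[H]$. It follows that $U_{\bar\kappa}$ equals its reduced identity component. So $U$ is smooth and connected, and hence wound.

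Suppose that $U\ne1$. Then $U$ has a non-trivial quotient $U/U'$ that is the zero scheme of an additive polynomial $P(x_1,\dots,x_r)$, whose principal part $\sum c_ix_i^{p^{m_i}}$ has no non-trivial zero \cite[B.1.7, B.1.13, B.3.3]{CGP}. The principal part has none over any separable extension either. The torsor $H/U'\to H/U$ has affine base, so it is given by an equation $P(x)=f$ with $f\in A$.

If $\max_i|x_i(h)|^{p^{m_i}}>1$ for some pair $(R,h)$, make the value group divisible, rescale the $x_i(h)$ and reduce. This gives a non-trivial zero of the principal part over the residue field of $R$, which is impossible. So all $x_i$ lie in $A$, contradicting $U'\ne U$. Hence $U=1$.

(3) Let $\sigma$ be a $\kappa'$-point of the torsor, and let $\sigma_1,\sigma_2$ be its two images over $\Frac(\kappa'\otimes\kappa')$. Let $\cO_1$ be as in Lemma~\ref{special}. By (2) and Lemma~\ref{special}(3), we have $\sigma_2^{-1}\sigma_1\in H(\cO_1)$. Since $\cO_1$ contains the second factor, $\sigma_2$ is an $\cO_1$-point. Hence so is $\sigma_1$, and $\sigma$ is an $\cO$-point. Reduce it and use existential closedness.
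\end{proof}

Let $G\subseteq\GL_n$ be a connected reductive $W$-group. The semisimplification of this representation has finite kernel, so it is a finite morphism. By Lemma~\ref{trace}, the groups $G(N)$ are therefore uniformly bounded, as $N$ ranges over the henselian regular extensions over which $G$ is anisotropic. In particular, if $G$ is anisotropic, then $G(W)$ preserves a lattice.

\begin{proposition}\label{aniso}
Let $G$ be connected, reductive and anisotropic, with $G(W)\subseteq\GL_n(V)$.
\begin{enumerate}
\item There is a split unipotent normal subgroup $U\subseteq\ker\pi$ of $\Gamma$ such that $\Gamma/U$ contains neither $\Ga$ nor $\Gm$.
\item The group $G$ remains anisotropic over every special extension $N/W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $\Gamma$ acts faithfully on the reduction of some finite-dimensional subrepresentation of $W[G]$. The eigenvalues of $g$ on that subrepresentation are Laurent monomials in its eigenvalues on $W^n$, and this relation survives reduction. The rank of a connected matrix group is the transcendence degree of the eigenvalues of its generic point. So $\Gamma$ and $\pi(\Gamma)$ have the same rank. Hence the largest smooth connected subgroup $U_1$ of $\ker\pi$ is unipotent. Let $U$ be its maximal split subgroup. It is normal in $\Gamma$, and $U_1/U$ is wound \cite[B.3.4]{CGP}.

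A subgroup $C\cong\Ga$ or $\Gm$ of $\Gamma/U$ lifts to a morphism of varieties $\gamma:C\to\Gamma$, since $U$ is split. The map $\pi\gamma$ is non-constant, because $C\not\subseteq U_1/U$. So one of its matrix entries has a pole at $0$ or $\infty$. Write $\kappa(C)=\kappa(\tau)$, with $\tau$ vanishing at that pole. After translating $\gamma$ by a point of $\Gamma(\kappa)$, its image meets the open set of Lemma~\ref{lift}.

Let $W^*$ be a non-principal ultrapower of $W$ over $\mathbb N$. Embed $\kappa(\tau)$ in the residue field of $\cO^\natural$, by sending $\tau$ to the class of a sequence $(a_i)$ with $|a_i|<1$ and $|a_i|\to1$. Then $\cO^*$ induces the $\tau$-adic valuation on $\kappa(\tau)$. By Lemma~\ref{lift}, $\gamma$ lifts to a point of $G(W^*)$ with an entry outside $\cO^*$. This contradicts $G(W)\subseteq\GL_n(V)$.

(2) The central torus stays anisotropic, as $N/W$ is regular. So if $G_N$ is isotropic, there is a non-trivial homomorphism $u:\Ga\to G_N$. Rescale it so that its matrix has coefficients in $\cO_N$ and non-constant reduction. The image of the Gauss point under $u$ then lies in $\cS$, so it is $\le g$. Therefore $u$ reduces to a homomorphism $\Ga\to\Gamma_{\kappa_N}$ that is not killed by $\pi$. This contradicts (1) and Proposition~\ref{wound}(1).
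\end{proof}

By a \emph{twisted flag variety} we mean, as in \cite{GP}, the variety of parabolic subgroups of a given type in a connected reductive group.

\begin{theorem}\label{AKE}
Let $Z$ be a twisted flag variety over $W$, or a torsor under a linear algebraic $W$-group $G$ with $G^0$ reductive. If $Z(N)\ne\emptyset$ for some special extension $N/W$, then $Z(W)\ne\emptyset$.
\end{theorem}

\begin{proof}
First let $Z$ be a torsor under a connected anisotropic group $G\subseteq\GL_n$. We construct a lattice in $W^n$ that is preserved by $G(N')$ for every special $N'$.

For $h\in G(N')$ and $x\in V^n$, write $hx=\sum a_jx_j$, with $x_j\in W^n$ and with $a_j\in N'$ orthonormal over $W$. Let $\Lambda_0$ be the $V$-module generated by all the $x_j$ obtained in this way. It contains $V^n$. It is bounded, by Proposition~\ref{aniso}(2) and the remarks preceding that proposition. Let $h'\in G(N'')$ with $N''$ special, and write $h'x_j=\sum b_ix_{ij}$ with the $b_i$ orthonormal. Over $N''*N'$ we have $h'hx=\sum b_ia_jx_{ij}$, and the $b_ia_j$ are orthonormal. So $x_{ij}\in\Lambda_0$, i.e., $h'\Lambda_0\subseteq\Lambda_0\otimes\cO_{N''}$. The lattice $\bigcap_{|a|>1}a\Lambda_0$ is then as required. We change basis so that it is $V^n$, and we form $g$ and $\Gamma$.

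Let $z\in Z(N)$, and put $w=zg$, with $z$ and $g$ taken independently. Let $\Sigma$ be the reduction of $Z$ at $w$. Take two independent copies $w_i=z_ig_i$. Since $(z,z)\le(z_1,z_2)$, we have $1\le z_1^{-1}z_2$. This point is integral because $N*N$ is special. So it lies in $\cS$, and
\[
h:=g_1^{-1}z_1^{-1}z_2\le g .
\]
Now $w_1^{-1}w_2=hg_2$, and translation by $h$ is an isometry. Hence the isomorphism $Z\times Z\cong Z\times G$ carries the seminorm of $(w_1,w_2)$ to that of $(w_1,g_2)$. Reducing, we get an action of $\Gamma$ on $\Sigma$ with $\Sigma\times\Sigma\cong\Sigma\times\Gamma$. So $\Sigma$ is a $\Gamma$-torsor. By Theorem~\ref{finite}, it is smooth and connected of dimension $\dim Z$, and $w$ is an Abhyankar point.

Since $z\le w$, we have $\Sigma(\kappa_N)\ne\emptyset$. By Propositions~\ref{aniso}(1) and~\ref{wound}(3), the quotient $\Sigma/U$ has a $\kappa$-point. So does $\Sigma$, because $U$ is split. As $\kappa$ is large, $\Sigma(\kappa)$ is dense. Lemma~\ref{lift} with $R=V$ gives $Z(W)\ne\emptyset$.

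Next let $Z$ be a general torsor. An $N$-point of the finite \'etale scheme $Z/G^0$ is a $W$-point, so we may assume that $G$ is connected. Let $S\subseteq G$ and $S'\subseteq G'=\operatorname{Aut}_G(Z)$ be maximal split tori. They remain maximal split over $N$, by Proposition~\ref{aniso}(2) applied to $Z_G(S)/S$ and $Z_{G'}(S')/S'$. Each point of $Z(N)$ defines an isomorphism $G'_N\cong G_N$. Maximal split tori are conjugate, so for a suitable point this restricts to an isomorphism $\phi:S'_N\cong S_N$. As the tori are split, $\phi$ is defined over $W$. The subscheme
\[
Z_1=\{z\in Z: s'z=z\phi(s')\text{ for all }s'\in S'\}
\]
is a $Z_G(S)$-torsor with an $N$-point. By the anisotropic case, $Z_1/S$ has a $W$-point. It lifts to $Z_1$ by Hilbert's Theorem~90.

Finally let $Z$ be a twisted flag variety of $G$. We have just seen that the split rank of $G$ does not change over $N$. So a minimal parabolic subgroup $P$ of $G$ remains minimal over $N$. As $Z(N)\ne\emptyset$, some parabolic subgroup of the given type contains $P$. It is unique and defined over the separable closure of $W$, so it is defined over $W$.
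\end{proof}

\section{Approximation by discrete valuation rings}

In this section we suppose that $V$ dominates $T$, and that $\kappa$ is not algebraic over $k$. We show that $\LU$ allows us to approximate $V$ by discrete valuation rings while controlling the residue fields.

Choose $\varpi\in V$ such that $\varpi^2/t$ is a unit whose residue class is transcendental over $k$. Then $T'=V\cap K(\varpi)$ is a discrete valuation ring with uniformizer $\varpi$. If $k'$ is its residue field, then $T'/t\cong k'[s]/(s^2)$ as $k$-algebras, with $\varpi$ corresponding to $s$. The following lemma is in the spirit of the theory of close local fields of Krasner and Deligne.

\begin{lemma}\label{flat}
There is a valuation ring $V^\flat\supseteq k'[[s]]$ with $V^\flat/s^2\cong V/t$ as $k'[s]$-algebras.
\end{lemma}

\begin{proof}
The ring $R_2=V/t$ is flat over $k'[s]/(s^2)$. We lift it successively to flat algebras $R_n$ over $k'[s]/(s^n)$. By \cite[III.2.1]{Ill} and flat base change, the obstructions lie in $\operatorname{Ext}^2_V(\mathbb L_{V/T'},V/\varpi)$.

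By \cite[Theorem~6.5.8]{GR}, the cotangent complex $\mathbb L_{V/T'}$ has homology only in degrees $0$ and $1$, and $H_1$ is torsion free. Since $W$ is spherically complete, $W/V$ is an injective $V$-module \cite{Mat}. Multiplication by $\varpi$ on $W/V$ thus gives an injective resolution of $V/\varpi$. It shows that $\operatorname{Ext}^2(H_0,V/\varpi)=0$ and $\operatorname{Ext}^1(H_1,V/\varpi)=0$. So the obstructions vanish.

Put $V^\flat=\varprojlim R_n$. It is $s$-adically complete and has no $s$-torsion. An element $a\notin sV^\flat$ divides $s$ modulo $s^2$, so it divides $s$. It is therefore a non-zero-divisor, and it divides every element that it divides modulo $s^2$. Every non-zero element of $V^\flat$ is a power of $s$ times such an $a$. Hence $V^\flat$ is a domain in which divisibility is a total order.
\end{proof}

\begin{proposition}\label{approx}
Assume $\LU$. Let $A\subseteq V$ be a finitely generated $T$-algebra, and let $n\ge1$. Then there are a complete discrete valuation ring $\cO$ dominating $T$, a $T$-homomorphism $A\to\cO/t^n$, and an embedding of the residue field of $\cO$ into a purely transcendental extension of $\kappa$, such that the two resulting residue maps on $A$ agree.
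\end{proposition}

\begin{proof}
A \emph{chart} is a flat local $T$-algebra $P$, essentially of finite type and with $P/t$ regular, together with local homomorphisms
\[
\theta:P\to V\ \text{ over }T,\qquad\psi:P/t\to V^\flat\ \text{ over }k,
\]
which agree in $V/t=V^\flat/s^2$. We can enlarge a chart by adjoining a variable and localizing. Either its $\theta$-value or its $\psi$-value may be prescribed, and the other is then chosen compatibly.

Starting from $T$, adjoin variables $\sigma$ and $u$ with $\theta(\sigma)=\varpi$, $\psi(\sigma)=s$ and $\theta(u)=\varpi^2/t$. For a chart $P$ over this one, put $Q=P/(\sigma^2-tu)$. In the regular ring $P$, the element $t$ is a regular parameter, $u$ is a unit, and $\sigma$ is a non-unit that does not lie in $tP$. So $Q$ is regular, and $t\ne0$ in $Q$. The map $\theta$ factors through $Q$.

We claim that if $h\in P$ and $\theta(h)\in tV$, then $h\in tQ'$ for some chart $P'$ over $P$. Indeed, $\psi(h)\in s^2V^\flat$, so $\psi$ extends to $(P/t)[X]/(h-\sigma^2X)$. By $\LU$, this extension factors through a local homomorphism $B\to V^\flat$, where $B$ is regular local and essentially of finite type over $k$. Both $P/t$ and $B$ are regular. So $B$ is the quotient of a localization of some $(P/t)[X_1,\dots,X_m]$ by a regular sequence.

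Adjoin the $X_i$ to $P$, with their given values in $V^\flat$, and lift the regular sequence to elements $f_j$. Then $\psi(f_j)=0$, so $\theta(f_j)\in tV$. Adjoin variables $Y_j$ with $\theta(Y_j)=\theta(f_j)/t$, and let $P'$ be the quotient by the elements $f_j-tY_j$. These form a regular sequence modulo $t$, so $P'$ is flat over $T$. Also $P'/t$ is a localization of $B[Y]$. Thus $P'$ is a chart, and $h\in(t,\sigma^2)P'$. This proves the claim. By induction, $\theta(h)\in t^nV$ implies that $h\in t^nQ'$ for a suitable $P'$.

Now adjoin variables mapping to generators of $A$, and apply this to the finitely many relations among them. We obtain a $T$-homomorphism $A\to Q/t^n$ that is compatible with the maps to $\kappa$. Let $\cO$ be the completed valuation ring of the order valuation of $Q$. Its residue field is purely transcendental over that of $Q$, and the latter is a subfield of $\kappa$.
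\end{proof}

\section{Local-global principles with respect to discrete valuations}

We return to the semi-global field $F$, and combine the results of Sections~3 and~4.

\subsection{From discrete valuations to all valuations}

\begin{theorem}\label{main}
Assume $\LU$. Let $Z$ be a twisted flag variety over $F$, or a torsor under a linear algebraic $F$-group $G$. In the second case, if $\operatorname{char}F=p$, assume that $G^0$ is reductive. Then the following are equivalent:
\begin{enumerate}
\item $Z(F_v)\ne\emptyset$ for all $v\in\Omega_F^{\mathrm{dvr}}$.
\item $Z(F_v)\ne\emptyset$ for all $v\in\Omega_F$.
\item For some regular model $\mathcal X$ of $F$, the variety $Z$ has a point over $\Frac\widehat{\cO}_{\mathcal X,P}$ for every point $P$ of the closed fiber.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem~3.1]{HHKP}, both (2) and (3) are equivalent to having $F_v$-points for all $v\in\Omega^1_F$. So assume (1), and let $v\in\Omega_F^1$ be non-discrete. Then $v$ is non-trivial on $K$. In characteristic zero, dividing a torsor by the unipotent radical does not affect the existence of points over any field. Thus in the torsor case we may assume that $G^0$ is reductive.

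\smallskip
\emph{Step 1: the field $W$.} Form a non-principal ultrapower of $F_v$ over $\mathbb N$, and let $W=(F_v)^\natural$. By countable saturation, $W$ is spherically complete. Since $|F_v^\times|$ is dense, we have $|W^\times|=\mathbb R_{>0}$, and the henselian valuation that $\cO^*$ induces on $\kappa$ is non-trivial. That valuation is trivial on $k$. So $\kappa$ is large and is not algebraic over $k$. Since $Z$ is smooth, a $W$-point of $Z$ lifts to $\cO^\sharp$, and hence yields an $F_v$-point. It therefore suffices to prove that $Z(W)\ne\emptyset$.

\smallskip
\emph{Step 2: the field $N$.} For each pair $i=(A,n)$, let $\cO_i$ be given by Proposition~\ref{approx}. Give its fraction field $L_i$ the absolute value that extends the one on $K$. Choose an ultrafilter on the directed set of pairs that contains all final segments, and let $N=L^\natural$.

The maps $A\to\cO_i/t^n$ combine to a $T$-homomorphism $V\to\cO_N$. It preserves absolute values, because $|a|$ is determined by the divisibility relations between the powers of $a$ and those of $t$. So $N$ is a valued extension of $W$. The map $\kappa\to\kappa_N$ lands in the valuation ring induced by $\cO^*$. The residue field of that ring embeds, over $\kappa$, in an ultraproduct of purely transcendental extensions of $\kappa$. The infinite field $\kappa$ is existentially closed in such an ultraproduct. Hence $N/W$ is special. All of this persists if the $L_i$ are replaced by completed Gauss extensions.

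\smallskip
\emph{Step 3: embedding $F$ in the $L_i$.} We claim that after such a replacement, the map $F\to W\to N$ is induced by field embeddings $F\to L_i$, defined for almost all $i$, under which $t$ is a non-unit of $\cO_i$.

Suppose that $\operatorname{char}F=0$, and choose $x\in F\cap V$ transcendental over $K$. Lift its image in $\cO_i/t^n$ to $\cO_i$. By adding $t^n$ times a Gauss variable, we make this lift transcendental over $K$. We thus get embeddings $K(x)\to L_i$, which induce a map $K(x)\to\cO^\sharp$. As $F/K(x)$ is finite and separable, Hensel's lemma extends this map to a lift $F\to\cO^\sharp$ of $F\to N$. The lift comes from embeddings $F\to L_i$.

Suppose that $\operatorname{char}F=p$. Let $R$ be the local ring at the center of $v$ on a regular model. The center is a closed point, since $v$ is not discrete. For almost all $i$ we have a local homomorphism $R\to\cO_i/t^n$, which extends to $\widehat R\cong k_1[[x,y]]$. It lifts to a local ring homomorphism $\widehat R\to\cO_i$, because the field $k_1$ is formally smooth over $\mathbb F_p$. (The lift need not be $T$-linear.) Adding $t^n$ times independent Gauss variables to the images of $x$ and $y$ makes it injective. This proves the claim.

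\smallskip
\emph{Step 4: conclusion.} Each embedding $F\to L_i$ induces a discrete valuation on $F$, and $L_i$ contains the completion at it. By (1) we have $Z(L_i)\ne\emptyset$ for almost all $i$, and so $Z(L^*)\ne\emptyset$.

It follows that $Z(\cO^\sharp)\ne\emptyset$. For a flag variety this holds by properness. For a torsor, an $L^*$-point gives an $\cO^\sharp$-point of the finite scheme $Z/G^0$. The fiber over this point is a generically trivial torsor under a reductive group scheme over a valuation ring. Such a torsor is trivial, by Guo's theorem \cite{Guo}. Reducing, we get $Z(N)\ne\emptyset$. Theorem~\ref{AKE} now gives $Z(W)\ne\emptyset$.
\end{proof}

\subsection{Local-global principles for flag varieties and torsors}

Gille and Parimala \cite[Section~4]{GP} proved that a twisted flag variety over $F$ has an $F$-point if it has an $F_v$-point for all $v\in\Omega^1_F$. Combining this with Theorem~\ref{main}, we obtain:

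\begin{corollary}\label{flags}
Assume $\LU$. A twisted flag variety over $F$ has an $F$-point if and only if it has an $F_v$-point for every discrete valuation $v$ on $F$.
\end{corollary}

A class in $H^1(F,G)$ becomes trivial over a field precisely when the corresponding torsor has a point there. So Theorem~\ref{main} also addresses the question raised at the end of \cite{HHKP}.

\begin{corollary}\label{sha}
Assume $\LU$. Let $G$ be a linear algebraic group over $F$, with $G^0$ reductive if $\operatorname{char}F=p$. Then
\[
\varinjlim_{\mathcal X}\Sha_X(F,G)=\Sha_{\Omega_F}(F,G)=\Sha_{\Omega^1_F}(F,G)=\Sha_{\mathrm{dvr}}(F,G).
\]
\end{corollary}

\begin{example}
Suppose in addition that $G$ is connected and $F$-rational. Then $\Sha_X(F,G)$ is trivial for every model, by \cite[Theorem~9.1]{HHK}. Under $\LU$, the $G$-torsors therefore satisfy the local-global principle with respect to discrete valuations. This applies to $\mathrm{PGL}_1(D)$ for every central simple $F$-algebra $D$, including those of degree divisible by $p$.
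\end{example}

\end{document}
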